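\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sig}{\Sigma_{\lambda,\theta}}
\newcommand{\Rp}{R^+_{\lambda,\theta}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
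\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Symplectic resolutions of quiver varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Nakajima quiver varieties admit a symplectic resolution, over an algebraically closed field of any characteristic and for all dimension vectors and parameters. This extends a theorem of Bellamy and Schedler on projective resolutions over the complex numbers. In positive characteristic their criterion has to be changed, and new resolvable varieties appear. When the criterion fails, we show that there is no proper crepant resolution at all, even among algebraic spaces. The obstruction is the ramification of a Brauer class.
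\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Nakajima's quiver varieties \cite{Nak} can be defined over any field, and they are useful in positive characteristic even for questions about complex Lie algebras \cite{CBVdB}. Over $\C$, Bellamy and Schedler \cite[Theorems 1.4, 1.5]{BS} classified those that admit a projective symplectic resolution, assuming that the deformation parameter is real whenever the stability parameter is nonzero. They excluded proper resolutions under a further hypothesis, $\Sigma$-divisibility \cite[Theorem 1.7]{BS}. Their proof, modelled on that of Kaledin, Lehn and Sorger \cite{KLS}, uses hyperk\"ahler rotation, Flenner's extension theorem, and Namikawa's results on terminal singularities and Poisson deformations. These are tools of characteristic zero.

In this article we give the classification in every characteristic, with no condition on the parameters and no projectivity assumption. After normalization, a quiver variety is a product of factors indexed by the canonical decomposition of its dimension vector. Our main result, Theorem \ref{thm:main}, says that a resolution exists exactly when each factor comes from:
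\begin{itemize}
\item[(a)] a root that is primitive in the lattice $N$ of vectors annihilated by the two parameters;
\item[(b)] a symmetric power of a surface; or
\item[(c)] a root $2\beta$, where $\beta\in N$ has Cartan square $-2$.
\end{itemize}
In positive characteristic $N$ need not be saturated, so (a) includes divisible roots.

\subsection{Symplectic resolutions}

Let $k$ be an algebraically closed field of characteristic $\ell\ge0$. Let $Q=(Q_0,Q_1)$ be a finite quiver, loops allowed, with double $\overline Q$. Fix $\lambda\in k^{Q_0}$ and $\theta\in\Z^{Q_0}$, and put
\[
N=\{\beta\in\Z^{Q_0}\mid \lambda\cdot\beta=0\text{ in }k,\ \ \theta\cdot\beta=0\text{ in }\Z\}.
\]
An element of $N$ is \emph{primitive} if it does not lie in $mN$ for any $m\ge2$. For a dimension vector $\alpha\in N$, the group $G(\alpha)=\prod_i\GL_{\alpha_i}$ acts on $\Rep(\overline Q,\alpha)$ with moment map $\mu(x)=\sum_{a\in Q_1}[x_a,x_{a^*}]$. The quiver variety is
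\[
\M_\lambda(\alpha,\theta)=\mu^{-1}(\lambda)^\theta\git G(\alpha),
\]
with its reduced structure, where the superscript denotes the $\theta$-semistable locus.

Let $\langle-,-\rangle$ be the Ringel form of $Q$, let $(-,-)$ be its symmetrization, and put $p(\alpha)=1-\langle\alpha,\alpha\rangle$. A root is real, isotropic or anisotropic according as $p=0$, $p=1$ or $p>1$. Write $\Rp$ for the set of positive roots in $N$. Following \cite{CBmom,BS}, let $\Sig$ be the set of $\alpha\in\Rp$ such that $p(\alpha)>\sum_ip(\beta_i)$ whenever $\alpha$ is a sum of two or more $\beta_i\in\Rp$. The variety $\M_\lambda(\alpha,\theta)$ is nonempty exactly when $\alpha\in\N\Rp$ (Proposition \ref{prop:count}), and we assume this.

To formulate the classification we need Crawley-Boevey's decomposition theorem over $k$. For characteristic zero, see \cite{CBdec} and \cite[Theorems 1.3, 1.4]{BS}. For $\theta=0$, part (a) goes back to \cite{CBmom}.

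\begin{thm}\label{thm:dec}
The variety $\M_\lambda(\alpha,\theta)$ is irreducible. Moreover:
\begin{enumerate}
\item[(a)] It contains a $\theta$-stable point if and only if $\alpha\in\Sig$. The non-stable locus then has codimension at least two.
\item[(b)] There is a unique decomposition $\alpha=\sum_in_i\sigma^{(i)}$, with distinct $\sigma^{(i)}\in\Sig$, of which every decomposition of $\alpha$ in $\Sig$ is a refinement. One has $n_i=1$ if $\sigma^{(i)}$ is anisotropic, and the direct sum map
\[
\phi:\prod_iS^{n_i}\M_\lambda(\sigma^{(i)},\theta)\longrightarrow\M_\lambda(\alpha,\theta)
\]
is finite and birational.
\end{enumerate}
\end{thm}

This is the \emph{canonical decomposition}. The stable loci are symplectic, so $\phi$ gives a symplectic form $\omega$ on a dense open subset of $X=\M_\lambda(\alpha,\theta)$. On the normalization of $X$ it is defined and nondegenerate outside codimension two. Its Pfaffian, that is, its top divided power, therefore trivializes the canonical sheaf of the normalization.

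A \emph{resolution} of $X$ is a proper birational morphism $\pi:Y\to X$ from a smooth algebraic space. It is \emph{symplectic} if $\pi^*\omega$ extends to a nondegenerate form on $Y$. It is \emph{crepant} if it is crepant over the normalization of $X$, that is, if the Pfaffian of $\pi^*\omega$ has no zeros or poles. The next result says that the normalization is a symplectic singularity, in a form that does not presuppose resolution of singularities.

\begin{thm}\label{thm:ext}
For every dominant morphism $f:Y\to\M_\lambda(\alpha,\theta)$ from a smooth connected variety, $f^*\omega$ is regular on $Y$. In particular, every crepant resolution is symplectic.
\end{thm}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\alpha=\sum_in_i\sigma^{(i)}$ be the canonical decomposition. The following are equivalent.
\begin{enumerate}
\item[(a)] $\M_\lambda(\alpha,\theta)$ admits a projective symplectic resolution.
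\item[(b)] $\M_\lambda(\alpha,\theta)$ admits a crepant resolution.
\item[(c)] Each $\sigma^{(i)}$ is either primitive in $N$, or equal to $2\beta$ with $\beta\in N$ and $p(\beta)=2$.
\end{enumerate}
\end{thm}

As in \cite{BS}, the second alternative in (c) is called the $(2,2)$ case. If $\ell=0$, then $\sigma\in N$ is primitive if and only if $\gcd(\sigma)=1$, and (c) is the criterion of Bellamy and Schedler. Their criterion does not carry over literally to $\ell>0$.

\begin{example}
Let $\ell$ be an odd prime, and let $Q$ have two vertices, one loop at each, and one arrow between them. Take $\theta=0$ and $\lambda=(1,c)$ with $c\notin\F_\ell$, so that $N=\ell\Z^2$. The vector $\alpha=(\ell,\ell)$ is primitive, and it lies in $\Sig$ because $p(\alpha)=\ell^2+1>2$. By Theorem \ref{thm:slice}, the transverse singularity at a non-stable point is the cone of traceless $\ell^2\times\ell^2$ matrices of rank at most one. Thus $\M_\lambda(\alpha,0)$ is singular and has a projective symplectic resolution, although $\gcd(\alpha)=\ell$.
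\end{example}

There is also a local statement; compare \cite[\S6.5]{BS}.

\begin{cor}\label{cor:local}
Let $\alpha\in\Sig$, and let $x\in\M_\lambda(\alpha,\theta)$ be represented by $\bigoplus_iS_i^{\oplus e_i}$, with the $S_i$ stable and pairwise non-isomorphic. Some \'etale neighbourhood of $x$ admits a crepant resolution if and only if $\gcd_i(e_i)=1$ or $\dim\M_\lambda(\alpha,\theta)=10$.
\end{cor}

\subsection{Ramification of the Brauer class}

The hard implication in Theorem \ref{thm:main} is (b)$\Rightarrow$(c). We prove it without factoriality or deformation theory. For $\alpha\in\Sig$, the algebra $\End(\bigoplus_ik^{\alpha_i})$ descends to an Azumaya algebra $\cA$ on the stable locus $X^s$ of $X=\M_\lambda(\alpha,\theta)$. Its class is the obstruction to the existence of a universal family.

\begin{thm}\label{thm:brauer}
Let $\alpha\in\Sig$ be anisotropic.
\begin{enumerate}
\item[(a)] Suppose that $\alpha$ is not in the $(2,2)$ case. Let $f:Y\to X$ be a dominant morphism from a smooth connected variety such that $f^*\omega$ has rank $2p(\alpha)$ everywhere. Then $f^*[\cA]$ extends to a class in $H^2(Y,\mathbb G_m)$.
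\item[(b)] Suppose that $\alpha$ is not primitive, and let $X^\circ\subset X^s$ be open and dense. There are a field $F\supset k$ and an arc $c:\Spec F[[t]]\to X$, with generic point in $X^\circ$, such that $c^*[\cA]\in\Br F((t))$ does not come from $\Br F[[t]]$.
\end{enumerate}
\end{thm}

The arc would lift to any resolution, so the two parts together exclude a symplectic one. For (a), we show that ramification along a divisor $E$ forces $f^*\omega|_E$ to have small rank. When $\ell$ divides $\alpha$ the ramification can be wild, and then we show that $f^*\omega|_E$ is killed by an inseparable extension of small degree.

\subsection{Other related work}

The $(2,2)$ resolution is due to O'Grady \cite{OG}, and its local model to Kaledin--Lehn and Lehn--Sorger \cite{KL,LS}. Fu, Li and Zou \cite{FLZ} carried it over to odd characteristic for sheaves on abelian surfaces. Section \ref{sec:22} adapts this model so that characteristic two is included. Non-projective resolutions of quiver varieties do occur \cite{KS}.

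For quivers without relations, the Brauer class above was studied by Reineke and Schr\"oer \cite{RS}, and Brauer groups of resolutions by Belmans, Petrella and Torres \cite{BPT}. That the generic division algebra ramifies goes back to Saltman \cite{Sal}, and Theorem \ref{thm:brauer}(b) is a variant of this. For Brauer groups of crepant resolutions of finite quotients, see \cite{BP}. Our rank estimates play the part of Kaledin's semismallness argument \cite{Kal}. Deducing non-existence of stable objects from connectedness, as in Section \ref{sec:dec}, is in the spirit of Shu's work on character varieties \cite{Shu}.

\subsection{Notation and proof of the main results}

We usually omit $\lambda$ and write $\M(\alpha,\theta)$. Differential forms are taken over $k$. We neither prove nor use normality of $\M(\alpha,\theta)$, which has no bearing on the existence of resolutions. The proofs are located as follows.
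\begin{center}
\begin{tabular}{lcl}
Theorem \ref{thm:dec} &:& Section \ref{sec:decpf}\\
Theorem \ref{thm:ext} &:& Section \ref{sec:extpf}\\
Theorem \ref{thm:brauer} &:& Section \ref{sec:brauerpf}\\
Theorem \ref{thm:main} and Corollary \ref{cor:local} &:& Section \ref{sec:mainpf}
\end{tabular}
\end{center}

\section{Quiver varieties}

\subsection{Notation}

A \emph{module} is a finite-dimensional module over the deformed preprojective algebra $\Pi^\lambda$, so the modules of dimension $\alpha$ are the points of $\mu^{-1}(\lambda)$. Over any field, the standard three-term complex gives (cf.\ \cite[Lemma 1]{CBexc})
\begin{equation}\label{eq:ext}
\dim\Ext^1(M,M')=\dim\Hom(M,M')+\dim\Hom(M',M)-(\dim M,\dim M').
\end{equation}
A module $M$ with $\theta\cdot\dim M=0$ is semistable, resp.\ stable, if $\theta\cdot\dim M'\le0$, resp.\ $<0$, for all proper nonzero submodules $M'$. Points of $\M(\alpha,\theta)$ correspond to direct sums of stable modules \cite{King}. A stable module has only scalar endomorphisms. Hence the stable locus is smooth and symplectic of pure dimension $2p(\alpha)$, and over it the quotient map is a principal $G(\alpha)/\mathbb G_m$-bundle.

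For a module $x$ given by matrices over a commutative $k$-algebra $B$, put
\[
\eta_x=\sum_{a\in Q_1}\tr(x_a\,dx_{a^*})\in\Omega^1_B,\qquad \omega_x=d\eta_x\in\Omega^2_B.
\]
For $g\in G(\alpha)(B)$ we have $d(gxg^{-1})=g(dx+[g^{-1}dg,x])g^{-1}$. Since $\mu(x)=\lambda$, this gives
\begin{equation}\label{eq:gauge}
\eta_{gxg^{-1}}=\eta_x-\sum_i\lambda_i\,d\log\det g_i.
\end{equation}
So $\omega_x$ depends only on the isomorphism class of $x$. It is additive in extensions, as one sees from block triangular matrices. If $x$ is a family of stable modules, then $\omega_x$ is the pullback of $\omega$.

\begin{lem}\label{lem:sum}
The direct sum map $\M(\beta,\theta)\times\M(\gamma,\theta)\to\M(\beta+\gamma,\theta)$ is finite.
\end{lem}

\begin{proof}
Each $\M(\beta,\theta)$ is proper over the affine cone $\Rep(\overline Q,\beta)\git G(\beta)$. The direct sum map on these cones is graded and sends only the vertex to the vertex, so it is finite. Thus our map is proper, and its fibres are finite by Jordan--H\"older.
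\end{proof}

\subsection{Root systems}

We refer to \cite{Kac}. Let $\ve_i$ be the coordinate vectors, and let $\mathcal W$ be the group generated by the reflections $s_i$ at loop-free vertices. The fundamental region $\mathcal F$ consists of the nonzero $\gamma\in\N^{Q_0}$ with connected support and all $(\gamma,\ve_i)\le0$. The positive imaginary roots form the set $\mathcal{WF}$. A positive integer vector proportional to an imaginary root is therefore a root. We have
\begin{equation}\label{eq:p}
p(m\beta)=m^2(p(\beta)-1)+1.
\end{equation}
It follows that real and isotropic elements of $\Sig$ are primitive.

\begin{lem}\label{lem:orth}
A vector $\alpha$ has at most one expression as a sum of pairwise orthogonal, pairwise non-proportional positive imaginary roots.
\end{lem}

\begin{proof}
Let $\gamma\in\mathcal F$, and let $\gamma'$ be a positive imaginary root orthogonal to $\gamma$, with support $T$. Then $(\gamma,\ve_i)=0$ for $i\in T$. Since $T$ is connected, it is either contained in the support of $\gamma$, or disjoint from it and not adjacent to it. In the first case $(\gamma|_T,\ve_i)\ge0$ for $i\in T$. As $T$ is not Dynkin, it is extended Dynkin (possibly a single loop) and these pairings all vanish. This forces $\gamma=\gamma|_T$, so $\gamma$ and $\gamma'$ are proportional.

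Now let $\alpha=\sum\gamma_j$ be an expression as in the statement. Move $\gamma_1,\gamma_2,\dots$ into $\mathcal F$ in turn, each by reflections at vertices of its support. By the first paragraph, each step fixes the roots already moved. We get $w\in\mathcal W$ such that the $w\gamma_j$ lie in $\mathcal F$ and are the restrictions of $w\alpha$ to the components of its support.

Let $w'$ be obtained likewise from a second expression. Both $w\alpha$ and $w'\alpha$ are antidominant, so $w'w^{-1}$ is a product of $s_i$ with $(w\alpha,\ve_i)=0$ \cite[\S5.13]{Hum}. Such $s_i$ fix every $w\gamma_j$. Thus the $w'\gamma_j$ are the components of $w'\alpha$, and the two expressions agree.
\end{proof}

\subsection{Stability}

Call $\chi\in\Z^{Q_0}$ \emph{generic for} $\alpha$ if, for $0\le\beta\le\alpha$, one has $\chi\cdot\beta=0$ exactly when $\beta\in\mathbb Q\alpha$. A \emph{generic perturbation} of $\theta$ for $\alpha$ is a parameter $\theta'=n\theta+\chi$, with $\chi$ generic for $\alpha$ and $n>|\chi\cdot\beta|$ for all $0\le\beta\le\alpha$. It is itself generic for $\alpha$. In dimension $\alpha$, $\theta$-stable modules are $\theta'$-stable and $\theta'$-semistable modules are $\theta$-semistable. This gives a projective morphism
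\begin{equation}\label{eq:vgit}
\M(\alpha,\theta')\longrightarrow\M(\alpha,\theta),
\end{equation}
which is an isomorphism over the stable locus. Replacing $\theta$ by $\theta'$ does not change $N\cap\mathbb Q\alpha$. If $\alpha\in\Rp$ is primitive or anisotropic, then $\alpha\in\Sigma_{\lambda,\theta'}$; in the second case this follows from \eqref{eq:p}. If $\alpha$ is primitive, every $\theta'$-semistable module of dimension $\alpha$ is $\theta'$-stable.

\begin{prop}\label{prop:count}
The scheme $\mu^{-1}(\lambda)^\theta$ is nonempty if and only if $\alpha\in\N\Rp$. It is irreducible if $\alpha\in\Sig$.
\end{prop}

\begin{proof}
Spread out over the ring generated by the $\lambda_i$ and the inverses of the nonzero $\lambda\cdot\beta$, $0\le\beta\le\alpha$. By constructibility, we may assume that $\lambda$ is defined over a finite field $\F_q$. We follow Mozgovoy's computation \cite{Moz}. Let $\mathsf A_\beta(q)$ count the absolutely indecomposable representations of $Q$ of dimension $\beta$. By \cite{Kac} it is a monic polynomial of degree $p(\beta)$ if $\beta$ is a positive root, and zero otherwise. Put $\Exp h(q,z)=\exp\sum_{n\ge1}h(q^n,z^n)/n$. We claim that
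\begin{equation}\label{eq:count}
\sum_{\alpha\in N\cap\N^{Q_0}}q^{\langle\alpha,\alpha\rangle}\frac{|\mu_\alpha^{-1}(\lambda)^\theta(\F_q)|}{|G(\alpha)(\F_q)|}z^\alpha
=\Exp\Big(\frac q{q-1}\sum_{\beta\in\Rp}\mathsf A_\beta(q)z^\beta\Big).
\end{equation}

Suppose first that $\theta=0$. By \cite[Theorem 3.3]{CBmom}, a representation $M$ of $Q$ extends to a module if and only if $\lambda$ annihilates the dimension vectors of its geometric indecomposable summands. The extensions then form an affine space of dimension $\dim\End M-\langle\alpha,\alpha\rangle$. So the left side is the sum of $|\End M|\,|\Aut M|^{-1}z^{\dim M}$ over the isomorphism classes of such $M$. By Krull--Schmidt this is a product over Galois orbits of absolutely indecomposable representations. Euler's identity $\sum_nq^{n^2}|\GL_n(\F_q)|^{-1}z^n=\Exp(qz/(q-1))$ now gives the claim.

For general $\theta$, consider extensions $0\to M'\to M\to M''\to0$ with $\Hom(M',M'')=0$. By \eqref{eq:ext}, $\dim\Ext^1(M'',M')-\dim\Hom(M'',M')=-(\dim M',\dim M'')$. Hence Harder--Narasimhan filtrations factor the series for $\theta=0$ as the ordinary product of the series counting semistable modules of each slope. Taking logarithms and keeping the terms of slope zero proves \eqref{eq:count}.

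Each unordered decomposition $\alpha=\sum\beta_i$ in $\Rp$ contributes $q^{\sum p(\beta_i)}(1+O(q^{-1}))$ to the coefficient of $z^\alpha$. This proves the first assertion. If $\alpha\in\Sig$, the Lang--Weil estimates show that $\mu^{-1}(\lambda)^\theta$ has dimension $\alpha\cdot\alpha-1+2p(\alpha)$ and has only one component of that dimension. No component is smaller, because $\mu^{-1}(\lambda)$ is cut out by $\alpha\cdot\alpha-1$ equations.
\end{proof}

\begin{cor}\label{cor:root}
If $\theta$ is generic for $\alpha\neq0$, $\M(\alpha,\theta)\ne\emptyset$ and $p(\alpha)\ge0$, then $\alpha$ is a root.
\end{cor}

\begin{proof}
It is a sum of roots proportional to itself, and proper multiples of real roots have $p<0$.
\end{proof}

\section{Canonical decompositions}\label{sec:dec}

\subsection{\'Etale local structure}

Let $x\in\M(\alpha,\theta)$ be represented by $y=\bigoplus_iS_i\otimes k^{e_i}$, where the $S_i$ are pairwise non-isomorphic stable modules of dimensions $\beta_i$. Let $Q'$ be a quiver whose double has $\dim\Ext^1(S_i,S_j)$ arrows from $i$ to $j$, and put $\be=(e_i)$. By \eqref{eq:ext}, the map $\ve_i\mapsto\beta_i$ preserves the symmetric forms. Write $G=G(\alpha)$, and let $H=G(\be)$ be the stabilizer of $y$.

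An equivariant morphism is \emph{excellent} if it induces an \'etale morphism of quotients and is the base change of that morphism. Luna's fundamental lemma holds in every characteristic \cite[Theorem 6.2]{BR}. It says that an equivariant morphism of smooth affine varieties is excellent on a saturated neighbourhood of a closed orbit, provided that it is \'etale along that orbit and maps it isomorphically onto a closed orbit. Invariants commute with flat base change, so excellence is preserved on restricting over an invariant closed subscheme.

\begin{thm}\label{thm:slice}
There are an affine $H$-scheme $Z$, with a fixed point $0$, and excellent morphisms
\[
G\times_HZ\to\mu^{-1}(\lambda)^\theta,\quad[1,0]\mapsto y,\qquad\text{and}\qquad Z\to\mu_{Q'}^{-1}(0)\subset\Rep(\overline{Q'},\be),\quad0\mapsto0.
\]
\end{thm}

\begin{proof}
We follow \cite[\S4]{CBnorm} and \cite[Theorem 3.3]{BS}. Since $H$ need not be linearly reductive, we use bimodules over the semisimple algebra $B=\End(y)$ in place of $H$-modules; compare \cite{DZ2}. Both $\g=\operatorname{Lie}G$ and $V=\Rep(\overline Q,\alpha)$ are $B$-bimodules. The form $\omega(v,w)=\sum_a\tr(v_aw_{a^*}-v_{a^*}w_a)$ on $V$ satisfies
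\begin{equation}\label{eq:mom}
\tr(u\,\mu(v))=\omega(uv,v),\qquad \tr\big(u(\mu(y+v)-\lambda)\big)=\omega([u,y],v)+\omega(uv,v)
\end{equation}
for $u\in\g$. So $I=[\g,y]$ is an isotropic sub-bimodule, and $I^\perp/I=\Ext^1(y,y)$.

Write $V=\bigoplus V_{ij}\otimes\Hom(k^{e_i},k^{e_j})$. Sub-bimodules correspond to families of subspaces of the $V_{ij}$. The form pairs $V_{ij}$ with $V_{ji}$, and it is alternating on $V_{ii}=\Rep(\overline Q,\beta_i)$. We can therefore choose a sub-bimodule $W$ complementary to $I$ in $I^\perp$, and an isotropic sub-bimodule $J$ complementary to $I$ in $W^\perp$. Darboux bases identify $W$ with $\Rep(\overline{Q'},\be)$ as a symplectic bimodule.

Put $C=W\oplus J$. The map $G\times_HC\to V$, $[g,c]\mapsto g(y+c)$, is \'etale at $[1,0]$. The preimage of $\mu^{-1}(\lambda)$ is $G\times_HZ$, where $Z=\{c\in C\mid\mu(y+c)=\lambda\}$. Choose a bimodule complement $L$ to $B$ in $\g$, and let $Z_1\subset C$ be defined by the vanishing of the second expression in \eqref{eq:mom} for $u\in L$. As $[L,y]=I$ is dual to $J$, the projection $Z_1\to W$ is \'etale at $0$. For $u\in B$ and $v=w+j\in C$, the same expression equals $\omega(uw,w)=\tr(u\,\mu_{Q'}(w))$. Thus $Z$ is the preimage of $\mu_{Q'}^{-1}(0)$ in $Z_1$.

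The orbit of $y$ is closed in an affine open subset of $V$ defined by a semi-invariant of weight a multiple of $\theta$. Shrink $C$ to a saturated affine neighbourhood of $0$, and apply the fundamental lemma to $G\times_HC\to V$ and to $Z_1\to W$.
\end{proof}

In particular, the fibre of the quotient map over $x$ is $G\times_H\mathcal N$, where $\mathcal N$ is the null fibre in $\mu_{Q'}^{-1}(0)$. This identification is defined over any perfect field over which the $S_i$ are defined.

\begin{cor}\label{cor:slice}
\begin{enumerate}
\item[(a)] The point $x$ lies in the closure of the stable locus if and only if $\Pi^0(Q')$ has a simple module of dimension $\be$.
\item[(b)] If $\be$ is a root of $Q'$, then $x$ lies in the image of \eqref{eq:vgit} for every generic perturbation $\theta'$.
\item[(c)] If $p(\beta)>1$ and there is a stable module of dimension $\beta$, then there is one of dimension $m\beta$ for every $m\ge1$.
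\end{enumerate}
\end{cor}

\begin{proof}
(a) Excellent morphisms preserve stabilizers and closedness of orbits, and the simple locus for $Q'$ is invariant under scaling.

(b) Let $\theta'=n\theta+\chi$. By Proposition \ref{prop:count}, the quiver variety of $Q'$ with parameters $(0,\chi|_H)$ is nonempty. Its image in $\mu_{Q'}^{-1}(0)\git H$ is closed and conical, so it contains the vertex. Hence the fibre $G\times_H\mathcal N$ carries a semi-invariant, of weight a positive multiple of $\chi$, which is nonzero at some module $M$. If $M'\subset M$ has $\theta\cdot\dim M'=0$, then $M$ degenerates to $M'\oplus M/M'$ inside the fibre. Comparing weights for the corresponding one-parameter subgroup gives $\chi\cdot\dim M'\le0$. So $M$ is $\theta'$-semistable.

(c) Take for $y$ a sum of $m$ pairwise non-isomorphic stable modules of dimension $\beta$. Then $\be=(1,\dots,1)$, and we may orient $Q'$ so that for each $i<j$ there are two distinct arrows $a,b:i\to j$. Let these $a$ and $b^*$ act by $1$, and all other arrows by $0$. This is a simple $\Pi^0(Q')$-module, so (a) applies.
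\end{proof}

\subsection{Stable modules and irreducibility}

\begin{prop}\label{prop:exist}
If $\alpha\in\Sig$, there is a $\theta$-stable module of dimension $\alpha$.
\end{prop}

\begin{proof}
Write $\alpha=m\beta$ with $\beta$ primitive in $N$. Then $\beta$ is a root, and it is anisotropic if $m>1$. Let $\theta^\pm=n\theta\pm\chi$ be generic perturbations. By Proposition \ref{prop:count} there are $\theta^\pm$-stable modules of dimension $\beta$, and so, by Corollary \ref{cor:slice}(c), of dimension $\alpha$. They form two nonempty open subsets of the irreducible scheme $\mu^{-1}(\lambda)^\theta$. A common point is stable for $\theta^++\theta^-=2n\theta$.
\end{proof}

\begin{lem}\label{lem:iso}
If $p(\alpha)=1$ and there is a stable module of dimension $\alpha$, then $\alpha$ is primitive.
\end{lem}

\begin{proof}
We may assume that $\theta$ is generic and, by specializing, that $\lambda$ is defined over $\F_q$. Write $\alpha=m\delta$ with $\delta$ primitive in $N$. It is an isotropic root by Corollary \ref{cor:root}. Let $\mathcal S_n$ be the stable locus of $\M(n\delta,\theta)$. We use \eqref{eq:count} in dimensions at most $\alpha$, writing $z$ for $z^\delta$ and working modulo $z^{m+1}$.

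By \eqref{eq:ext}, non-isomorphic stable modules of these dimensions have no extensions. So the left side of \eqref{eq:count} is an Euler product over the closed points of the $\mathcal S_n$. At $S^{\oplus j}$ the quiver $Q'$ is a single loop. By Theorem \ref{thm:slice}, a closed point of $\mathcal S_n$ of degree $r$ therefore contributes $\Phi(q^r,z^{nr})$, where $\Phi(q,z)$ is the series counting commuting pairs of nilpotent matrices, weighted by $|\GL_j(\F_q)|^{-1}z^j$. Write $\Phi=\Exp h$. The polynomial $\mathsf A_{j\delta}$ is independent of $j$, by $\mathcal W$-invariance and the classification of representations of extended Dynkin quivers. Thus
\[
\sum_{n\geq1}|\mathcal S_n(\F_q)|\,h(q,z^n)=\frac{q\,\mathsf A_\delta(q)}{q-1}\sum_{j\ge1}z^j.
\]
For the one-loop quiver with $\lambda=0$ we have $\mathsf A_\delta=q$, $\mathcal S_1=\mathbb A^2$, and $\mathcal S_n=\emptyset$ for $n>1$. This shows that $h=(q-1)^{-1}\sum_{j\ge1}z^j$. In general, then, $\sum_{n\mid j}|\mathcal S_n(\F_q)|$ is independent of $j\le m$. As $\mathcal S_m(\F_q)\ne\emptyset$ for suitable $q$, we get $m=1$.
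\end{proof}

\begin{prop}\label{prop:irr}
Every nonempty $\M(\alpha,\theta)$ is irreducible. If $\alpha\in N$ is an anisotropic root with a positive multiple in $\Sig$, then $\dim\M(\alpha,\theta)\le2p(\alpha)$.
\end{prop}

\begin{proof}
Suppose that $(\alpha,\dim S)>0$ for some stable $S$. By \eqref{eq:ext}, $S$ is a summand of every polystable module of dimension $\alpha$. So $\M(\alpha,\theta)$ is an image of $\M(\alpha-\dim S,\theta)$, and it is irreducible by induction. This case does not arise in the second assertion: apply \eqref{eq:ext} to $S$ and a stable module whose dimension is a multiple of $\alpha$.

Assume then that $(\alpha,\dim S)\le0$ for all stable $S$. For any point $x$, the restriction of $\be$ to each connected component of $Q'$ lies in the fundamental region. Split $y=\bigoplus y_c$ according to these components. The vectors $\dim y_c$ are pairwise orthogonal and have $p\ge1$. By Corollaries \ref{cor:slice}(b) and \ref{cor:root}, they are imaginary roots. Add together those that are proportional, which are necessarily isotropic. We obtain an expression $\alpha=\sum\gamma_j$ as in Lemma \ref{lem:orth}, so it does not depend on $x$.

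Fix a generic perturbation $\theta_j$ of $\theta$ for each $\gamma_j$. By Corollary \ref{cor:slice}(b), the map $\prod_j\M(\gamma_j,\theta_j)\to\M(\alpha,\theta)$ is surjective. If $\gamma_j$ is anisotropic, then $\M(\gamma_j,\theta_j)$ is irreducible of dimension $2p(\gamma_j)$, by Propositions \ref{prop:count} and \ref{prop:exist}. If $\gamma_j=m\delta$ with $\delta$ primitive and isotropic, then $\M(\gamma_j,\theta_j)$ is an image of the irreducible variety $\M(\delta,\theta_j)^m$, by Lemma \ref{lem:iso}. This proves irreducibility. When $\alpha$ is an anisotropic root the expression has the single term $\alpha$, which gives the bound.
\end{proof}

\subsection{The proof of Theorem \ref{thm:dec}}\label{sec:decpf}

Irreducibility is Proposition \ref{prop:irr}. For (a), suppose that a stable module of dimension $\alpha$ exists. Then $\alpha$ is a root, by Corollary \ref{cor:root} applied to a generic perturbation. By irreducibility, the non-stable locus has dimension less than $2p(\alpha)$. A proper decomposition of $\alpha$ in $\Rp$ can be refined to one $\alpha=\sum\beta_i$ in $\Sig$ without lowering the sum of the values of $p$. By Lemma \ref{lem:sum} and Proposition \ref{prop:exist}, the corresponding direct sums form a subvariety of the non-stable locus of dimension $2\sum p(\beta_i)$. Hence $\alpha\in\Sig$. The converse is Proposition \ref{prop:exist}. These even-dimensional subvarieties now cover the non-stable locus, which gives the bound on its codimension.

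For (b), consider the finitely many decompositions of $\alpha$ in $\Sig$. The images of the corresponding products of stable loci cover $\M(\alpha,\theta)$, so one of them is dense. Call that decomposition $\sum n_i\sigma^{(i)}$. The map $\phi$ is finite, hence surjective, and it is injective on the dense open set where all summands are stable. Surjectivity shows that every decomposition in $\Sig$ refines this one, which also gives uniqueness. If $\sigma^{(i)}$ is anisotropic then $2\sigma^{(i)}\in\Sig$, by (a) and Corollary \ref{cor:slice}(c). So $n_i=1$.

It remains to see that $\phi$ is separable. At a general point $y$ we have $e_i=1$ unless $\beta_i$ is real. In the proof of Theorem \ref{thm:slice}, the subspaces $W_{ii},J_{ii}\subset V_{ii}$ define a slice $Z^{(i)}$ at $S_i$. Near $0$ it is \'etale over both $\M(\beta_i,\theta)$ and $W_{ii}$, and block diagonal matrices embed $\prod Z^{(i)}$ in $Z$. The projection $Z\to\bigoplus W_{ii}$ is $H$-invariant, since $e_i=1$ whenever $W_{ii}\ne0$. So the \'etale map $\prod Z^{(i)}\to\bigoplus W_{ii}$ factors through $Z\git H$. Thus the direct sum map is generically unramified. \qed

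\section{Symplectic singularities}

\subsection{Orders}\label{sec:orders}

Let $\alpha\in\Sig$ and $X=\M(\alpha,\theta)$. Deleting vertices, we assume that all $\alpha_i>0$. Fix a dominant morphism $f:Y\to X$ from a smooth connected variety, and a prime divisor $E\subset Y$. Let $A$ be the generic fibre of $f^*\cA$. It is a central simple algebra over $k(Y)$, with a tautological homomorphism $\Pi^\lambda\to A$.

\begin{lem}\label{lem:order}
The map $\Pi^\lambda\to A$ factors through a $k$-algebra $\Pi'$ with the following properties.
\begin{enumerate}
\item[(a)] Over any extension field of $k$, every finite-dimensional $\Pi'$-module has dimension vector in $N$, and every absolutely simple one is geometrically $\theta$-stable over $\Pi^\lambda$.
\item[(b)] The image of $\Pi'$ lies in a maximal $\cO_{Y,E}$-order $\Lambda\subset A$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{DZ}, semi-invariants of a quiver are spanned, in any characteristic, by determinants of block matrices whose blocks are linear combinations of paths. So there is such a matrix
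\[
\Psi(M):\bigoplus_iM_i^{\oplus a_i}\to\bigoplus_iM_i^{\oplus b_i},\qquad a-b=n\theta,\quad n>0,
\]
whose determinant is nonzero at a point of $f(E)$. Obtain $\Pi'$ from $\Pi^\lambda$ by adjoining the entries of an inverse of $\Psi$. Its modules are the $M$ with $\Psi(M)$ invertible, and these satisfy $\dim M\in N$. For a $\Pi^\lambda$-submodule $M'\subset M$ the map $\Psi(M')$ is injective. So $\theta\cdot\dim M'\le0$, with equality if and only if $M'$ is a $\Pi'$-submodule. Thus $M$ is simple over $\Pi'$ if and only if it is $\theta$-stable. This gives (a).

By Burnside's theorem, the image of $\Pi'$ spans $A$. The trace of an element of $\Pi'$ is a regular function on the open subset $\det\Psi\ne0$ of $X$. So the reduced trace takes values in $\cO_{Y,E}$ on the $\cO_{Y,E}$-algebra spanned by the image. The trace form is nondegenerate, so this algebra is an order, and it lies in a maximal one.
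\end{proof}

Let $R$ be the strict henselization of $\cO_{Y,E}$, with uniformizer $t$, fraction field $K$ and separably closed residue field $\kappa$. Write $A\otimes K=\End_D(P)$, where $D$ is a central division algebra over $K$ of degree $r$ and $P$ is a right $D$-vector space. The valuation extends to $D$, with values in $\frac1r\Z$. Its valuation ring $\cO_D$ is free of rank $r^2$ over $R$. The residue ring $\overline D$ is a finite-dimensional division algebra over $\kappa$, hence a purely inseparable field extension. The product of $[\overline D:\kappa]$ and the ramification index is $r^2$, so
\begin{equation}\label{eq:deg}
r\text{ divides }[\overline D:\kappa],\qquad[\overline D:\kappa]\le r^2.
\end{equation}
In particular $r=1$ if $\ell=0$, and otherwise $r$ is a power of $\ell$.

Choose an $\cO_D$-lattice $L\subset P$ that is stable under $\Lambda$. It is a direct sum of free $\cO_D$-modules $L_i$, of ranks $\alpha_i/r$. After choosing bases, the arrows act by matrices $x=(x_a)$ over $\cO_D$. Their reduction $\bar x$ is a module of dimension $\alpha/r$ over the field $\overline D$. Taking the trace of the relation gives
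\begin{equation}\label{eq:lam}
\lambda\cdot(\alpha/r)=0.
\end{equation}

\subsection{The proof of Theorem \ref{thm:ext}}\label{sec:extpf}

We first record the standard resolutions.

\begin{lem}\label{lem:easy}
If $\sigma\in\Sig$ is primitive, then $\M(\sigma,\theta)$ has a projective symplectic resolution. If $\sigma\in\Sig$ is isotropic, so does $S^n\M(\sigma,\theta)$.
\end{lem}

\begin{proof}
In the first case \eqref{eq:vgit} is such a resolution, since its source is irreducible and consists of stable points. In the second case its source is a symplectic surface $T$, and we take $\Hilb^nT$. This is smooth, and outside codimension two at most two of the $n$ points collide \cite[\S7.4]{BK}. So it suffices to check the form for $n=2$.

In \'etale coordinates write $\omega=h\,du\wedge dv$, and use the chart of ideals $(u^2-s_1u+s_2,\ v-b-cu)$. If $u_1,u_2$ are the roots of the quadratic, the form is $\sum_ih_i\,du_i\wedge(db+u_i\,dc)$, where $h_i$ is the value of $h$ at the $i$th point. A function on the universal subscheme can be written $g_0+g_1u$, and
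\[
\sum_i(g_0+g_1u_i)\,du_i=g_0\,ds_1+g_1(s_1\,ds_1-ds_2).
\]
So the form is regular. Its Pfaffian $\pm h_1h_2\,ds_1\wedge ds_2\wedge db\wedge dc$ has no zeros.
\end{proof}

Since $Y$ is normal, $f$ factors through $\phi$, and we can treat each factor separately. Real roots give points. For an isotropic factor, $f$ lifts in codimension one to the resolution of Lemma \ref{lem:easy}, so the form is regular. We may thus assume $\alpha\in\Sig$ and use the notation of Section \ref{sec:orders}. We must show that $f^*\omega$ has no pole along $E$.

The algebra $\cO_D$ and the matrices $x$ are defined on an \'etale neighbourhood $U$ of the generic point of $E$. We keep the name $E$ for its preimage. Shrinking $U$, we may assume that $\cO_D$ is free over $\cO_U$, and that on $U\setminus E$ it is Azumaya and $x$ induces $f$. An \'etale local isomorphism $\cO_D\cong\Mat_r$ on $U\setminus E$ turns $x$ into a family of stable modules of dimension $\alpha$, and so gives a form $\eta_x$. Changing the isomorphism by $g\in\GL_r$ changes $\eta_x$ by $-(\lambda\cdot(\alpha/r))\,d\log\det g$, by \eqref{eq:gauge}. This is zero by \eqref{eq:lam}. We obtain a one-form $\eta$ on $U\setminus E$ with $d\eta=f^*\omega$.

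Consider an arc $\Spec k[[t]]\to U$ not contained in $E$. Since $\Br k((t))=0$, the pullback of $\cO_D$ is an order in $\Mat_r(k((t)))$, and so it is conjugate to a subring of $\Mat_r(k[[t]])$. Computing in this trivialization shows that $\eta$ is regular on the arc.

Suppose that $\eta$ had a pole along $E$. In coordinates $t,u_1,u_2,\dots$ at a general closed point of $E$, write $\eta=t^{-m}(h_0\,dt+\sum h_i\,du_i)$, with $m>0$ and some $h_i(0)\ne0$. Then $\eta$ would have a pole on the arc $u_i=c_it$ for general $c_i\in k$. Hence $\eta$ is regular, and so is $d\eta$. The last assertion of the theorem follows by passing to \'etale charts. \qed

\section{The $(2,2)$ case}\label{sec:22}

Let $\X(g,m)$ be the quiver variety of the quiver with one vertex and $g$ loops, for the dimension vector $m$ and $\lambda=\theta=0$.

\subsection{The variety $\X(2,2)$}

\begin{lem}\label{lem:22}
The variety $\X(2,2)$ has a projective symplectic resolution whose exceptional locus is a prime divisor $E$, with $-E$ relatively ample.
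\end{lem}

\begin{proof}
Let $T$ be the vector space with basis $x_1,x_2,y_1,y_2$, and put $\varrho=x_1\wedge y_1+x_2\wedge y_2$. A representation of the doubled quiver is a linear map $\rho:T\to\Mat_2$. In every characteristic, the commutator is an isomorphism $\bigwedge^2(\Mat_2/k)\to\mathfrak{sl}_2$. So $\mu(\rho)=0$ if and only if $\varrho$ maps to zero in $\bigwedge^2(\Mat_2/k)$.

Let $\mathrm{LG}$ be the Lagrangian Grassmannian of planes $L\subset T$ such that $\varrho$ maps to zero in $\bigwedge^2(T/L)$. The pairs $(L,\rho)$ with $\rho(L)\subset k\cdot1$ form a vector bundle over $\mathrm{LG}$, which is closed in $\mathrm{LG}\times\mu^{-1}(0)$. Let $Y$ be its quotient by $\GL_2$, taken relative to $\mathrm{LG}$. Then $Y$ is finite over $\mathrm{LG}\times\X(2,2)$. So $Y\to\X(2,2)$ is projective, and $\det(T/L)$ is relatively ample. The map is an isomorphism over the simple locus, where $L$ must be the kernel of $T\to\Mat_2/k$.

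The group $\mathrm{Sp}(T)$ preserves $\omega$ and is transitive on $\mathrm{LG}$. It is therefore enough to examine the chart
\[
\rho(x_i)=X_i,\qquad\rho(y_i)=b_i+\sum_js_{ij}X_j,\qquad s_{12}=s_{21}.
\]
In every characteristic, the invariants of two $2\times2$ matrices form a polynomial ring in $t_i=\tr X_i$, $n_i=\det X_i$ and $u=\tr X_1X_2$; see \cite{DKZ}. So this chart of $Y$ is $\mathbb A^{10}$. Using $\tr(X_i\,dX_i)=t_i\,dt_i-dn_i$, we find
\[
\omega=\sum_{i=1}^2\big(dt_i\wedge db_i+(t_i\,dt_i-dn_i)\wedge ds_{ii}\big)+du\wedge ds_{12},
\]
which is nondegenerate.

The non-simple locus $E\subset Y$ is irreducible, being the image of the diagonal pairs in each chart. Its image in $\X(2,2)$ has dimension $8$. It is the zero set of $\det[X_1,X_2]$, which globally is a section of $\det(T/L)^{-2}$. Hence $-E$ is relatively ample.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{prop:22}
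If $\alpha\in\Sig$ is in the $(2,2)$ case, then $\M(\alpha,\theta)$ has a projective symplectic resolution.
\end{prop}

\begin{proof}
Write $\alpha=2\beta$. By \eqref{eq:vgit} we may assume that $\theta$ is generic. A non-stable point is then $S_1\oplus S_2$, with $S_1,S_2$ stable of dimension $\beta$. Its data $(Q',\be)$ are those of a sum of two one-dimensional modules in $\X(2,2)$, equal or distinct according as $S_1\cong S_2$ or not. By Theorem \ref{thm:slice}, the normalization $\widetilde X$ of $\M(\alpha,\theta)$ is everywhere \'etale locally isomorphic to that of $\X(2,2)$.

By Lemma \ref{lem:22}, $\widetilde X$ has an \'etale cover by varieties $U$, each with a projective crepant resolution $\pi$ whose reduced exceptional divisor $E$ has $-E$ relatively ample. This resolution is $\Proj\bigoplus_n\mathcal I_n$, for the ideals $\mathcal I_n=\pi_*\cO(-nE)$. Every exceptional divisor over a smooth variety has positive discrepancy. So the components of $E$ are exactly the exceptional divisorial valuations over $U$ of discrepancy zero, and $\mathcal I_n$ depends only on $U$.

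The same holds on the fibre products of members of the cover, so the $\mathcal I_n$ descend to $\widetilde X$. The $\Proj$ of the descended algebra is a projective crepant resolution. It is symplectic by Theorem \ref{thm:ext}.
\end{proof}

\section{Ramification of the Brauer class}

\subsection{Ranks of two-forms}

We keep the notation of Section \ref{sec:orders}. The space $\Omega^1_\kappa$ has finite dimension, equal to the transcendence degree of $\kappa$ over $k$. So elements of $\Omega^2_\kappa$ have a rank.

\begin{lem}\label{lem:insep}
Let $\kappa'/\kappa$ be purely inseparable of degree $n$. A form in $\Omega^2_\kappa$ whose image in $\Omega^2_{\kappa'}$ is zero has rank at most $2\log_2n$.
\end{lem}

\begin{proof}
The spaces $\Omega^1_\kappa\otimes\kappa'$ and $\Omega^1_{\kappa'}$ have the same dimension. The cokernel of the map between them is $\Omega^1_{\kappa'/\kappa}$. It has dimension at most $\log_2n$, since $\kappa'$ is generated over $\kappa$ by that many elements. The image of the dual map is therefore an isotropic subspace of codimension at most $\log_2n$.
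\end{proof}

\begin{lem}\label{lem:rank}
Let $M$ be a $\Pi'\otimes\kappa$-module of dimension $\gamma$.
\begin{enumerate}
\item[(a)] If $M$ is simple and $n=[\End M:\kappa]>1$, or more generally if a field extension $\kappa'/\kappa$ of degree $n>1$ acts on $M$ by endomorphisms, then $\rk\omega_M\le2\log_2n$.
\item[(b)] In all cases, $\rk\omega_M\le\dim\M(\gamma,\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) As $\kappa$ is separably closed, $\kappa'$ is purely inseparable and $n$ is a power of $\ell$. Let $S$ be $M$ regarded as a module over $\kappa'$. The ring $\kappa'\otimes_\kappa\kappa'$ is local of length $n$, so $M\otimes_\kappa\kappa'$ is an iterated extension of $n$ copies of $S$. Thus $\omega_M$ maps to $n\,\omega_S=0$, and Lemma \ref{lem:insep} applies.

(b) By additivity of $\omega_M$ and Lemma \ref{lem:sum}, we may assume that $M$ is simple. Put $\kappa'=\End M$, of degree $n$. Then $S$ is absolutely simple of dimension $\beta=\gamma/n$. By Lemma \ref{lem:order} and Theorem \ref{thm:dec} we have $\beta\in\Sig$, so $\dim\M(\gamma,\theta)\ge2np(\beta)$. If $n=1$, then $\omega_M$ is pulled back from the stable locus of $\M(\beta,\theta)$, and has rank at most $2p(\beta)$. If $n>1$ and $p(\beta)\ge1$, use (a). If $p(\beta)=0$, then $\M(\beta,\theta)$ is a point. In that case $S$ is defined over $k$ by Noether--Deuring, hence so is $M$, and $\omega_M=0$.
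\end{proof}

\subsection{The proof of Theorem \ref{thm:brauer}}\label{sec:brauerpf}

\emph{Part} (a). We use purity for the Brauer group \cite{Ces}: for a regular integral noetherian scheme $Y$, the group $H^2(Y,\mathbb G_m)$ injects into the Brauer group of the function field, with image the intersection of the $\Br\cO_{Y,E}$ over all prime divisors $E$. So it suffices to show that the order $\Lambda$ of Lemma \ref{lem:order} is Azumaya.

Let $\omega_E\in\Omega^2_\kappa$ be the image of $f^*\omega\in\Omega^2_R$. Restriction to a hyperplane lowers the rank of an alternating form by at most two. Hence, whenever $\alpha=n\gamma$ with $\gamma$ an integer vector, \eqref{eq:p} gives
\begin{equation}\label{eq:lower}
\rk\omega_E\ \ge\ 2p(\alpha)-2\ =\ 2n^2(p(\gamma)-1)\ \ge\ 2n^2.
\end{equation}

\emph{Step 1: $r=1$.} Suppose that $r>1$, so that $r=0$ in $k$. Let $K'\subset D$ be a separable maximal subfield, with valuation ring $R'$. Then $\cO_D$ is a free right $R'$-module of rank $r$. Left multiplication gives a map $\cO_D\to\Mat_r(R')$ which splits $D$ over $K'$. Applying it to the entries of $x$, we get a module $x'$ of dimension $\alpha$ over $R'$, with $\omega_{x'}=f^*\omega$ in $\Omega^2_{K'}$. The ring $R'$ is the strict henselization of a local ring of a smooth $k$-variety, so $\Omega^2_{R'}$ is free. The equality therefore holds in $\Omega^2_{R'}$.

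Now change base along the residue map $R'\to\overline D$. Since $\overline D/\kappa$ is purely inseparable, the algebra $\cO_D\otimes_R\overline D$ is local with residue field $\overline D$. So in a suitable basis of $\overline D^{\,r}$, every $u\in\cO_D$ acts by an upper triangular matrix with all diagonal entries equal to $\bar u$. Thus $x'\otimes_{R'}\overline D$ is an iterated extension of $r$ copies of $\bar x$, and the image of $\omega_E$ in $\Omega^2_{\overline D}$ is $r\,\omega_{\bar x}=0$. By Lemma \ref{lem:insep} and \eqref{eq:deg},
\[
\rk\omega_E\le4\log_2r<2r^2.
\]
This contradicts \eqref{eq:lower}.

\emph{Step 2: $L/tL$ is simple over $\Lambda\otimes\kappa$.} We now have $\cO_D=R$ and $\omega_E=\omega_{L/tL}$. Since $\Lambda$ is a maximal order over a discrete valuation ring, its quotient by its radical is a simple $k(E)$-algebra \cite[\S18]{Rei}. So $\operatorname{Gal}(\kappa/k(E))$ permutes the simple $\Lambda\otimes\kappa$-modules transitively. It fixes the vertex idempotents, so these modules have a common dimension vector $\gamma$, and $\gamma\in N$ by Lemma \ref{lem:order}. Thus $\alpha=s\gamma$, where $s$ is the length of $L/tL$. Combining \eqref{eq:lower}, Lemma \ref{lem:rank}(b) and Proposition \ref{prop:irr}, we get
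\[
2s^2(p(\gamma)-1)\ \le\ \rk\omega_E\ \le\ s\dim\M(\gamma,\theta)\ \le\ 2s\,p(\gamma).
\]
That is, $(s-1)(p(\gamma)-1)\le1$. As $p(\gamma)\ge2$ and the $(2,2)$ case is excluded, $s=1$.

\emph{Step 3: $\Lambda$ is Azumaya.} The endomorphism ring of the simple module $L/tL$ is a field, of degree $n$ over $\kappa$, and $n$ divides $\alpha$. If $n>1$, then Lemma \ref{lem:rank}(a) contradicts \eqref{eq:lower}. So $n=1$, and $\Lambda\otimes\kappa\to\End_\kappa(L/tL)$ is surjective. By Nakayama's lemma $\Lambda\otimes R=\End_R(L)$, so $\Lambda$ is Azumaya.

\medskip

\emph{Part} (b). Write $\alpha=m\beta$, with $\beta$ primitive in $N$ and $m\ge2$, and put $g=p(\beta)\ge2$. Let $\theta'$ be a generic perturbation, and let $S$ be any $\theta'$-stable module of dimension $\beta$. We construct an arc whose closed point is the image in $X$ of $S^{\oplus m}$. Theorem \ref{thm:slice} at $S^{\oplus m}$ gives \'etale maps
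\[
\X(g,m)\longleftarrow(Z\git H)_{\mathrm{red}}\longrightarrow\M(\alpha,\theta').
\]
Regard $X^\circ$ as an open subset of $\M(\alpha,\theta')$. For dimension reasons, there is a dense open subset $\X^\circ$ of the simple locus of $\X(g,m)$ whose preimage in the middle term maps into $X^\circ$.

Let $\tau$ permute the variables of $F'=k(u_1,\dots,u_m)$ cyclically, and let $F$ be its fixed field. Let $\Delta=F'((\varpi;\tau))$ be the ring of skew Laurent series. It is a division algebra of degree $m$ over $F((t))$, where $t=\varpi^m$. Its ramification index is $m>1$, so its class does not come from $\Br F[[t]]$.

The solutions of $\sum_{i=1}^g[X_i,Y_i]=0$ in $\Delta^{2g}$ are the $F((t))$-points of a twisted form of $\mu^{-1}(0)$. This form is geometrically irreducible by Proposition \ref{prop:count}. One solution is $X_1=tu_1$, $X_2=t\varpi$, with all other entries zero. Its entries generate $\Delta$, so it is geometrically a simple module, and hence a smooth point. By the implicit function theorem, the solutions $t$-adically close to it are Zariski dense. We can therefore choose a solution that has entries in $t\,\cO_\Delta$ and lies over $\X^\circ$.

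The regular representation embeds $\cO_\Delta$ in $\Mat_m(F'[[t]])$. So every homogeneous invariant of positive degree takes a value in $tF[[t]]$ at our solution. We obtain an arc $\Spec F[[t]]\to\X(g,m)$ through the vertex, at whose generic point the tautological Azumaya algebra is $\Delta$.

By Hensel's lemma this arc lifts to $(Z\git H)_{\mathrm{red}}$, through the image of $0$. Let $c$ be the resulting arc in $X$. Its generic point lies in $X^\circ$. There the principal $G(\alpha)/\mathbb G_m$-bundle is induced from the $\mathrm{PGL}_m$-bundle, through $k^{\alpha_i}=k^{\beta_i}\otimes k^m$. So $c^*\cA$ is a matrix algebra over $\Delta$. \qed

\begin{remark}
The exclusion in part (a) is necessary. In the $(2,2)$ case, part (b) and purity show that the class ramifies along the exceptional divisor of Lemma \ref{lem:22}. There $s=p(\gamma)=2$, and every inequality in Step 2 is an equality.
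\end{remark}

\subsection{The proof of Theorem \ref{thm:main} and Corollary \ref{cor:local}}\label{sec:mainpf}

Clearly (a) implies (b). Assume (c). Real roots contribute points to the source of $\phi$, and anisotropic roots have $n_i=1$. So Lemma \ref{lem:easy} and Proposition \ref{prop:22} give a projective symplectic resolution of every factor. Since $\phi$ is finite and birational, (a) follows.

Now let $Y$ be a crepant resolution, and suppose that $\sigma=\sigma^{(1)}$ violates (c). Then $\sigma$ is not primitive, so it is anisotropic and $n_1=1$. Put $X_1=\M(\sigma,\theta)$, and let $X_2$ be the product of the other factors. The resolution factors through a proper birational morphism
\[
(f_1,f_2):Y\to X_1\times X_2.
\]
By Section \ref{sec:extpf}, the pullback of the form on $X_j$ is regular on $Y$. Its rank at any point is at most its generic rank, which is $\dim X_j$. The sum of the two pullbacks is nondegenerate, so $f_1^*\omega$ has rank $2p(\sigma)$ everywhere.

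Choose a closed point $x_2\in X_2$ and a dense open set $X^\circ\subset X_1^s$ such that $(f_1,f_2)$ is an isomorphism over a neighbourhood of $X^\circ\times\{x_2\}$. Let $c$ be the arc of Theorem \ref{thm:brauer}(b). By properness, $(c,x_2)$ lifts to $Y$. Every point of $Y$ has an affine \'etale neighbourhood with the same residue field \cite[II.6.4]{Knu}. So the arc lifts further to a smooth connected affine variety $U$ that is \'etale over $Y$. By Theorem \ref{thm:brauer}(a), the pullback of $[\cA]$ extends over $U$. Hence $c^*[\cA]$ comes from $\Br F[[t]]$, a contradiction. This proves Theorem \ref{thm:main}.

For Corollary \ref{cor:local}, note that $\be\in\Sigma_{0,0}$ for the quiver $Q'$, by Corollary \ref{cor:slice}(a) and Theorem \ref{thm:dec}. By Theorem \ref{thm:slice} we may thus assume that $\lambda=\theta=0$, $\alpha=\be$, and $x$ is the vertex. If $\be$ is divisible, then \eqref{eq:p} shows that it is in the $(2,2)$ case exactly when $2p(\be)=10$. So the condition is sufficient, by Theorem \ref{thm:main}.

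Suppose that the condition fails. In the proof of Theorem \ref{thm:brauer}(b) we may choose $S$ over the vertex, because the image of $\M(\beta,\theta')$ in $\M(\beta,0)$ is closed and conical. The arc then passes through $x$, so it lifts to every \'etale neighbourhood of $x$. Given a crepant resolution of such a neighbourhood, choose $X^\circ$ disjoint from the image of the locus where the resolution is not an isomorphism. The argument above gives the same contradiction. \qed

\begin{thebibliography}{99}

\bibitem{BP} V. Baranovsky and T. Petrov, \emph{Brauer groups and crepant resolutions}, arXiv:math/0509593.

\bibitem{BR} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985).

\bibitem{BS} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1602.00164.

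\bibitem{BPT} P. Belmans, G. Petrella and S. Torres, \emph{Brauer groups of resolved quiver moduli via gerbes}, arXiv:2607.06164.

\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{Ces} K. \v{C}esnavi\v{c}ius, \emph{Purity for the Brauer group}, Duke Math. J. \textbf{168} (2019).

\bibitem{CBexc} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000).

\bibitem{CBmom} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem{CBdec} W. Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. \textbf{130} (2002).

\bibitem{CBnorm} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003).

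\bibitem{CBVdB} W. Crawley-Boevey and M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. \textbf{155} (2004).

\bibitem{DKZ} M. Domokos, S. G. Kuzmin and A. N. Zubkov, \emph{Rings of matrix invariants in positive characteristic}, J. Pure Appl. Algebra \textbf{176} (2002).

\bibitem{DZ} M. Domokos and A. N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups \textbf{6} (2001).

\bibitem{DZ2} M. Domokos and A. N. Zubkov, \emph{Semisimple representations of quivers in characteristic $p$}, Algebr. Represent. Theory \textbf{5} (2002).

\bibitem{FLZ} L. Fu, Z. Li and H. Zou, \emph{Supersingular O'Grady varieties of dimension six}, arXiv:2009.10959.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kac} V. G. Kac, \emph{Root systems, representations of quivers and invariant theory}, in Lecture Notes in Math. \textbf{996}, Springer, 1983.

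\bibitem{Kal} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).

\bibitem{KL} D. Kaledin and M. Lehn, \emph{Local structure of hyperk\"ahler singularities in O'Grady's examples}, Mosc. Math. J. \textbf{7} (2007).

\bibitem{KLS} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).

\bibitem{KS} D. Kaplan and T. Schedler, \emph{Nonprojective crepant resolutions of quiver varieties}, arXiv:2505.08624.

\bibitem{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994).

\bibitem{Knu} D. Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. \textbf{203}, Springer, 1971.

\bibitem{LS} M. Lehn and Ch. Sorger, \emph{La singularit\'e de O'Grady}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem{Moz} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.

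\bibitem{Nak} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994).

\bibitem{OG} K. G. O'Grady, \emph{Desingularized moduli spaces of sheaves on a K3}, J. Reine Angew. Math. \textbf{512} (1999).

\bibitem{RS} M. Reineke and S. Schr\"oer, \emph{Brauer groups for quiver moduli}, arXiv:1410.0466.

\bibitem{Rei} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Sal} D. J. Saltman, \emph{The Brauer group and the center of generic matrices}, J. Algebra \textbf{97} (1985).

\bibitem{Shu} C. Shu, \emph{The tame Deligne--Simpson problem}, preprint, 2025.

\end{thebibliography}

\end{document}
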